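# Sharp recovery of singularities from fixed angle, backscattering and full scattering data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q\in H^\beta(\mathbb R^n)$ be compactly supported, with $n\ge2$, $\beta\ge0$ and $\beta>(n-4)/2$. Put $\sigma=(\frac{n-1}2-\beta)_+$. We prove that the error of the fixed angle Born approximation is smoother than $q$ by $1-\frac34\sigma$ derivatives, up to the endpoint, whenever this number is positive, and that this is optimal. When the number is negative, the Born approximation can be more singular than $q$. We also find the optimal gains for backscattering and for full data. They are $\min(1-\frac\sigma2,\frac32-\sigma)$ and $\min(1,\frac32-\sigma)$.

## 1. Introduction

### The problem

Throughout, $q\in H^\beta(\mathbb R^n)$ is a compactly supported, possibly complex, potential, and
$$n\ge2,\qquad \beta\ge0,\qquad \beta>\tfrac{n-4}2,\qquad \sigma:=\max\{0,\tfrac{n-1}2-\beta\}\in[0,\tfrac32).$$
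The index $(n-4)/2$ is the scaling-critical one for $-\Delta+q$.

Let $e_p(x)=e^{ip\cdot x}$ and $R_k=(\Delta+k^2+i0)^{-1}$. For large $k=|p|$, the equation $u_p=e_p+R_k(qu_p)$ has a unique solution in $H^1_{loc}$ (see §3). The scattering amplitude is
$$A(p,p')=\int e_{p'}\,q\,u_p\,dx,\qquad |p|=|p'|=k.$$
The incident direction is $p/k$ and the direction of observation is $-p'/k$. We always write $\eta=-p-p'$. The Born series is
$$A=\hat q(\eta)+\sum_{j\ge2}A_j,\qquad A_j=\int e_{p'}\,q\,(R_kq)^{j-1}e_p\,dx .$$

There are three standard Born approximations.

* **Fixed angle.** Fix $\theta\in S^{n-1}$. For $\eta\cdot\theta<0$, put $k=|\eta|^2/(2|\eta\cdot\theta|)$ and $\hat q_\theta(\eta)=A(k\theta,-k\theta-\eta)$. On the opposite half-space, use $-\theta$ in place of $\theta$.
* **Backscattering.** Put $\hat q_B(\eta)=A(-\eta/2,-\eta/2)$.
* **Full data.** Let $q_F$ be the average of $q_\theta$ over $\theta\in S^{n-1}$.

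These formulas are used for $|\eta|\ge C_0$, with $C_0$ large. For $|\eta|<C_0$ we use $\hat q(\eta)$. The choice of $C_0$ only affects a term in $H^\infty$.

The problem of recovery of singularities goes back to Päivärinta and Somersalo [PS]. It asks for the optimal *gain*: the supremum of those $\varepsilon$ for which the difference between $q$ and its Born approximation lies in $H^{\beta+\varepsilon}_{loc}$ for every such $q$.

### Previous results

* **Fixed angle.** Improving on Ruiz [Ru], Meroño [M1] obtained the gain $1-\sigma$ for $\sigma<1$.
* **Backscattering.** After work of Ola, Päivärinta and Serov [OPS], the gain $1/2$ for $n=2,3$ was obtained by Ruiz and Vargas [RV], Reyes [Re], and Reyes and Ruiz [RR]. Meroño [M2] obtained $1-\sigma$ for $\sigma<1$ in all dimensions. Beltiţă and Melin [BM] had proved this for a related transform in odd dimensions. For radial potentials, [M3] gives $\min(1,2-2\sigma)$.
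* **Full data.** Barceló, Faraco, Ruiz and Vargas [BFRV] showed that the quadratic term gains $\min(1,\frac32-\sigma)$. As explained in [M1], matching estimates for the higher terms were missing for $\frac12\le\sigma<\frac32$.
* **Upper bounds.** In all three problems the gain is at most $\min(1,\frac32-\sigma)$, provided $\beta\ge\frac{n-4}2+\frac2{n+1}$ [M1, M2].

This left a gap of up to half a derivative, pointed out in [M1, M2, M3]. For backscattering, the gain $1$ was expected for $\beta>(n-2)/2$ [M3].

### New results

Put
$$\varepsilon_{\rm fix}=1-\tfrac34\sigma,\qquad \varepsilon_B=\min\{1-\tfrac\sigma2,\ \tfrac32-\sigma\},\qquad \varepsilon_F=\min\{1,\ \tfrac32-\sigma\}.$$

**Theorem 1.**

1. If $\sigma<4/3$, then $q_\theta-q\in H^\alpha$ for every $\theta$ and every $\alpha<\beta+\varepsilon_{\rm fix}$.
2. $q_B-q\in H^\alpha$ for every $\alpha<\beta+\varepsilon_B$.
3. $\int_{S^{n-1}}\|q_\theta-q\|_{H^\alpha}^2\,d\theta<\infty$ for every $\alpha<\beta+\varepsilon_F$. In particular $q_F-q\in H^\alpha$.

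**Theorem 2.** Let $(q_*,\varepsilon_*)$ be one of $(q_\theta,\varepsilon_{\rm fix})$, $(q_B,\varepsilon_B)$, $(q_F,\varepsilon_F)$. For every $\alpha>\beta+\varepsilon_*$ there is a real, compactly supported $q\in H^\beta$ with $q_*-q\notin H^\alpha_{loc}$.

For example, for $L^2$ potentials the three optimal gains are $\frac58,\frac34,1$ in the plane and $\frac14,\frac12,\frac12$ in $\mathbb R^3$.

The gain of one derivative fails for fixed angle and backscattering data whenever $\beta<(n-1)/2$. For $\sigma\ge4/3$, fixed angle data give no positive gain. For $\sigma>4/3$ (for instance $n=4$ and $0<\beta<1/6$), $q_\theta$ need not even belong to $H^\beta_{loc}$. On the other hand, by Theorem 1(3), each potential has the larger gain $\varepsilon_F$ for almost every $\theta$.

We do not decide the endpoints $\alpha=\beta+\varepsilon_*$, nor the exact size of the fixed angle loss when $\sigma\ge4/3$.

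### Method

We build on Reyes's treatment of the cubic backscattering term in the plane [Re, §2.1 and Lemma 4.4]. He splits the factors into two groups by Cauchy–Schwarz. He then freezes one frequency and changes the order of integration, as in [RV], so that the other group is averaged over the Ewald spheres through that frequency. Where this average degenerates, he decomposes dyadically and pays for the large Jacobian with the smallness of each piece.

We apply this scheme to waves scattered any number of times. A piece at distance $b$ from a line gains a factor $b/k$ in a product estimate. The line can be chosen *after* the frequency has been frozen, and the gain then cancels the degeneracy.

The truncation of the resolvent is in the spirit of [BM]. The space $X$ below is a Bourgain-type space like those of Haberman and Tataru [HT], and §3 uses standard devices for such spaces (see [T]). The use of nonnegative Fourier transforms and of a Vandermonde argument in §9 follows [M1, M2].

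## 2. Notation and the resolvent

Set
$$d=n-1,\qquad \tau=\min(\sigma,1),\qquad \nu=\min(d/2,1).$$
Then $d/2\le\beta+\sigma$ and $\sigma/2\le\tau\le\nu$.

Let $K$ be a large power of $2$, and let $K\le k<2K$. We write $a\lessapprox b$ for $a\le C(\log K)^Cb$. Constants may depend on $n$, $\beta$, bounds for the support and norm of $q$, and the order of the Born term considered. The letters $B,L,M$ denote dyadic numbers in $[1,K]$, so sums over them cost only logarithms. Let $S_k=\{|p|=k\}$.

Define
$$\lambda(\xi)=\min(\langle\xi\rangle,K),\qquad D_B=\{B\le\lambda<2B\},\qquad F(\xi)=\langle\xi\rangle^{2\beta}|\hat q(\xi)|^2 .$$
The function $\lambda$ is subadditive, the sets $D_B$ partition $\mathbb R^n$, and $\int F\lesssim1$. For a line $\ell$ through $0$, put $\lambda_\ell(\xi)=\lambda(\operatorname{dist}(\xi,\ell))$.

For $1\le t\le K$, put
$$\rho(t)=\min(1,K/t^2),\qquad \gamma(t)^2=K^{-2}t^{2\sigma}\rho(t)^\tau .$$
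The function $\gamma$ is nondecreasing, and $\gamma(K)=K^{-\varepsilon_B}$. We have
$$t^{2\sigma}\rho(t)^\tau\le K^{2\sigma-\tau},\qquad t^{2s}\rho(t)^{s'}\le K^s\quad(0\le s\le s').\tag{1}$$

Finally, let
$$w(x)=K+\big||x|^2-k^2\big|,\qquad W(p,\xi)=\Big(1+\frac{\big||\xi|^2+2p\cdot\xi\big|}{K}\Big)^{-1}.$$
Thus $W(p,\xi)=K/w(p+\xi)$ for $p\in S_k$.

Fix $\phi\in C_c^\infty$ equal to $1$ near $\operatorname{supp}q-\operatorname{supp}q$. Let $G$ be convolution with $\phi$ times the kernel of $R_k$. If $f$ is supported in $\operatorname{supp}q$, then $Gf=R_kf$ near $\operatorname{supp}q$. So $G$ may replace $R_k$ in every $A_j$.

**Lemma 3.** The multiplier $m$ of $G$ satisfies $|m|\lesssim1/w$.

*Proof.* With $\psi=(2\pi)^{-n}\hat\phi$,
$$m(x)=\int_0^\infty\frac{h(r)\,dr}{k-r+i0},\qquad h(r)=\frac1{k+r}\int_{|y|=r}\psi(x-y)\,dS(y).$$
Since $\psi$ is a Schwartz function, $|h(r)|\lesssim(k+r)^{-1}\langle r-|x|\rangle^{-4}$. The same bound holds for $h'$ when $r\ge1$.

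The part $|r-k|\le1$ of the integral is therefore $O(k^{-1}\langle k-|x|\rangle^{-4})$. The rest is bounded by a constant times
$$\int_0^\infty\langle k-r\rangle^{-1}(k+r)^{-1}\langle r-|x|\rangle^{-4}\,dr .$$
By Peetre's inequality, both parts are $\lesssim\langle k-|x|\rangle^{-1}(k+|x|)^{-1}\lesssim1/w(x)$. ∎

## 3. Multiply scattered waves

Define
$$\|u\|_X=\|w^{1/2}\hat u\|_2,\qquad \|h\|_Y=\|\langle\xi/K\rangle^{-\beta}\hat h\|_2,\qquad [u]=\sup_{\|v\|_X\le1}\|uv\|_Y .$$

**Lemma 4.** Let $1\le b\le K$.

1. If $\hat u$ is supported in a ball of radius $O(b)$, then $[u]\lessapprox b^\beta\gamma(b)\|u\|_X$.
2. If $\hat u$ is supported within distance $O(b)$ of a two-dimensional linear subspace, then $[u]\lessapprox b^\beta(b/K)^{1/2}\|u\|_X$.

For $b=K$, both bounds hold with no assumption on the support.

*Proof.* Let $\|u\|_X=\|v\|_X=1$. We first prove four estimates.

*(a) If $\hat u$ is supported in a ball $\mathcal B$ of radius $O(b)$, then $\|uv\|_2\lessapprox K^{-1}b^{d/2}$.*

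We have $w(x)\ge K(1+||x|-k|)$, and every sphere meets $\mathcal B$ in area $O(b^d)$. Hence
$$\int_{\mathcal B}w^{-1}\lessapprox b^d/K.\tag{2}$$
So $\|u\|_\infty\lessapprox(b^d/K)^{1/2}$, while $\|v\|_2\lesssim K^{-1/2}$.

*(b) If $n\ge3$ and $\hat u$ is supported within distance $b\le K/2$ of a three-dimensional linear subspace, then $\|uv\|_2\lessapprox K^{-1/2}b^{(n-3)/2}$.*

Write frequencies as $x=(x_1,x_2)\in\mathbb R^3\times\mathbb R^{n-3}$, so that $|x_2|\le b$ on $\operatorname{supp}\hat u$. Split $\hat u$ and $\hat v$ according to a fixed finite partition of $\mathbb R^3$ into narrow cones. Replacing $v$ by $\bar v$ reflects its Fourier support and changes neither $\|uv\|_2$ nor $\|v\|_X$. We may therefore assume that $x_1$ and $y_1$ make an angle at most $2\pi/3$ whenever $x\in\operatorname{supp}\hat u$ and $y\in\operatorname{supp}\hat v$. Then $|x_1|+|y_1|\le2|x_1+y_1|$.

Cauchy–Schwarz in $\hat u*\hat v$ gives
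$$\|uv\|_2^2\lesssim\sup_\zeta\int_{|x_2|\le b}\ \int_{|x_1|+|\zeta_1-x_1|\le2|\zeta_1|}\frac{dx_1\,dx_2}{w(x)\,w(\zeta-x)} .$$
It suffices to show that the inner integral is $\lessapprox1/K$.

In the coordinates $s=|x_1|^2$, $t=|\zeta_1-x_1|^2$, the measure $dx_1$ becomes $\frac\pi{2|\zeta_1|}\,ds\,dt$ on a subset of $[0,4|\zeta_1|^2]^2$. The two weights have the form $K+|s-s_0|$ and $K+|t-t_0|$. So the inner integral is $\lesssim|\zeta_1|^{-1}\log^2(2+|\zeta_1|)$, which suffices if $|\zeta_1|\ge K/8$.

If $|\zeta_1|<K/8$, then $|x|\le3K/4$ and $w(x)\gtrsim K^2$. In this case we use
$$\int_{|y_1|\le K}\big(K+||y_1|^2-t_0|\big)^{-1}dy_1\lessapprox K .$$

*(c) If $n=2$, then $\|uv\|_2\lessapprox K^{-3/4}$.*

Let $\hat\chi=K^{-1/4}1_{[0,\sqrt K]}$ on $\mathbb R$. The functions $u\otimes\chi$ and $v\otimes\chi$ have bounded $X$ norms on $\mathbb R^3$, and $\|\chi^2\|_2\approx K^{1/4}$. Apply (b), which has no support restriction when $n=3$.

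*(d) If $n\ge3$, then $\|uv\|_Y\lessapprox K^{(n-4)/2}$.*

The ball $|x|\le4K$ is covered by $O(1)$ balls of radius $K/2$. By (b), we may thus assume that both $\hat u$ and $\hat v$ are supported in $|x|\ge4K$, where $w\approx K^2+|x|^2$. The claim is then the rescaled Sobolev product estimate $H^1\cdot H^1\subset H^{-\beta}$. This estimate holds because $\beta\ge0$ and $\beta>n/2-2$.

Now use (a) for $b\le\sqrt K$, and (b), (c) or (d) for larger $b$. Under the hypothesis of part 1 we get
$$[u]\lessapprox K^{-1}b^{d/2}\rho(b)^{\nu/2}\le b^\beta\gamma(b).$$
Part 2 follows from (b), (c) and (d), since $(n-3)/2\le\beta+1/2$. ∎

Fix $p\in S_k$. Let $P_M$ be the Fourier projection onto $p+D_M$. Put $Tu=G(qu)$ and $U_r=T^re_p$. All the waves $U_r$ are controlled by the two quantities
$$a_M(p)=\int_{D_M}F(\xi)W(p,\xi)\,d\xi,$$
$$z(p)=\inf_\ell\int F(\xi)\min\Big\{\gamma(\lambda(\xi))^2,\frac{\lambda_\ell(\xi)}K\Big\}W(p,\xi)\,d\xi .$$
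The infimum is over lines through $0$. The last integral is continuous in $(p,\ell)$, so $z$ is continuous. Note that
$$z\lesssim\gamma(K)^2=K^{\sigma-2}\qquad\text{if }\sigma\le1.\tag{3}$$

**Lemma 5.** We have
$$\|P_MU_1\|_X^2\lesssim K^{-1}M^{-2\beta}a_M(p),$$
$$\|P_MU_r\|_X^2\lessapprox K^{-1}M^{-2\beta}z(p)\qquad(r\ge2),$$
$$[P_MU_r]^2\lessapprox K^{-1}z(p)\qquad(r\ge1).$$
The same bounds hold if $\hat q$ is replaced by $|\hat q|$ and $m$ by $1/w$.

*Proof.* We use only $\int F\lesssim1$ and $|m|\lesssim1/w$, so the last assertion needs no separate proof.

Let $\hat q_L=1_{D_L}\hat q$. Since $\langle\xi\rangle\approx\lambda(\xi)\langle\xi/K\rangle$, we have $\|\langle\xi/K\rangle^\beta\hat q_L\|_2\lesssim L^{-\beta}$. By duality,
$$\|G(q_Lu)\|_X\lesssim L^{-\beta}[u].\tag{4}$$

Let $b\le B$ be dyadic, and let $\ell$ be a line through $0$. Put
$$E=D_B\cap\{b\le\lambda_\ell<2b\},\qquad \delta=\min\{\gamma(B),(b/K)^{1/2}\}.$$
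We claim that if $\hat u$ is supported in $p+E$, then
$$[u]+M^\beta\|P_MTu\|_X\lessapprox\delta B^\beta\|u\|_X.\tag{5}$$

The bound for $[u]$ is Lemma 4, applied with a plane containing $p$ and $\ell$. For the second term, note that $P_MG(q_Lu)=0$ unless $M\lesssim\max(L,B)$.

If $L\ge B$, then (4) gives $M^\beta\|P_MG(q_Lu)\|_X\lesssim[u]$.

If $L<B$, split $u=\sum u_Q$ over frequency cubes of side $L$. The functions $q_Lu_Q$ have boundedly overlapping Fourier supports. Apply Lemma 4(1) with parameter $L$, and Lemma 4(2) with parameter $\min(L,b)$. This gives $L^{-\beta}[u_Q]\lessapprox\delta\|u_Q\|_X$. By (4) and orthogonality, $\|G(q_Lu)\|_X\lessapprox\delta\|u\|_X$. Since $M\lesssim B$ in this case, (5) follows.

Introduce the norm $\|u\|_*=\sum_BB^\beta\|P_Bu\|_X$ on $X$. Summing (5) gives
$$\|Tu\|_*\lessapprox K^{-\varepsilon_B}\|u\|_*,\qquad [P_Mu]\lessapprox\|u\|_*.\tag{6}$$

Next, $\hat U_1(p+\xi)=m(p+\xi)\hat q(\xi)$. So for any $E\subset D_B$, the part $u$ of $U_1$ with frequencies in $p+E$ satisfies
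$$B^{2\beta}\|u\|_X^2\lesssim K^{-1}\int_EF(\xi)W(p,\xi)\,d\xi .$$
Taking $E=D_M$ proves the first assertion. Applying (5) to each piece of $U_1$, summing, and taking the infimum over $\ell$ gives
$$[P_MU_1]^2+\|U_2\|_*^2\lessapprox z(p)/K.$$
The remaining assertions follow from (6). ∎

By (6), $T$ has norm at most $K^{-\varepsilon_B/2}$ when $K$ is large. Solutions $u_p\in H^1_{loc}$ correspond bijectively, through $U=G(qu_p)$, to solutions $U\in X$ of $U=U_1+TU$. Hence $u_p$ exists and is unique, and the Born series converges. Moreover $|A_j|\le\|q\|_2\|U_{j-1}\|_2$, so
$$|A_j|\le CK^{-(j-2)\varepsilon_B/2},\qquad\text{with $C$ independent of $j$.}\tag{7}$$
Since $|\eta|\le2k$, the tail $\sum_{j>J}A_j$ contributes a function in any prescribed $H^\alpha$ once $J$ is large, uniformly in $\theta$. It therefore suffices to estimate each $A_j$ separately.

## 4. Reduction to averages

Each problem defines a measure $\mu$ on pairs $(p,p')$. We restrict it to
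$$K\le k<2K,\qquad N\le|\eta|<2N,$$
where $N$ is dyadic and $1\le N\le2K$. Put $\kappa=N^2/K^2\lesssim1$.

* **Fixed angle.** Here $p=k\theta$ and $d\mu=d\eta$. (The opposite half-space is treated in the same way.) The map $p'\mapsto\eta=-|p'|\theta-p'$ has Jacobian $1+\theta\cdot p'/k=|\eta|^2/2k^2$ in absolute value. So $d\mu\approx\kappa\,dp'=\kappa\,dk\,dS(p')$.
* **Backscattering.** Here $p'=p$, $N=2K$, and $d\mu=d\eta=2^ndp$.
* **Full data.** We integrate the fixed angle measure in $\theta$. The result is symmetric in $p$ and $p'$, and $d\mu\approx\kappa K^{-d}\,dk\,dS(p)\,dS(p')$.

We shall prove that, for each $j\ge2$ and the relevant exponent $\varepsilon_*>0$,
$$I_j:=N^{2\beta}\int|A_j|^2\,d\mu\lessapprox K^{-2\varepsilon_*}.\tag{8}$$
Multiplying by $N^{2(\alpha-\beta)}$ and summing over $N\le2K$ and over $K$ then proves Theorem 1.

For $\zeta\in\mathbb R^n$, let $\Omega=\Omega(M,\zeta)$ be the set of pairs as above with $\lambda(\eta-\zeta)\le4M$. On $\Omega$, the vector $\eta$ lies in a fixed ball of radius $16M$. This ball is centred at $\zeta$ if $4M<K$, and at $0$ otherwise. Write
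$$\mathcal M(\Psi)=M^{2\sigma-d}\int_\Omega\Psi\,d\mu .$$

**Lemma 6.** We have
$$I_j\lessapprox K^{-2}\max_M\ \sup_{|\zeta|\ge N/j}\mathcal M\big(\Phi(p,p')+\Phi(p',p)\big),$$
where
$$\Phi(p,p')=\begin{cases}a_M(p)\,W(p',\zeta),&j=2,\\[2pt] z(p)\,W(p',\zeta)+(a_M+z)(p)\,z(p'),&j\ge3.\end{cases}$$

*Proof.* By Lemma 3,
$$|A_j|\lesssim\int_{\xi_1+\dots+\xi_j=\eta}\ \prod_{i\le j}|\hat q(\xi_i)|\prod_{i<j}w(p+\xi_1+\dots+\xi_i)^{-1}.$$
At least one $\xi_i$ has length at least $N/j$. Also $p+\xi_1+\dots+\xi_i=-(p'+\xi_{i+1}+\dots+\xi_j)$, and $w$ is even.

Define $g$ by $\hat g(\zeta)=1_{|\zeta|\ge N/j}\,\lambda(\zeta)^\beta|\hat q(\zeta)|$, so that $\langle\zeta/K\rangle^{2\beta}\hat g^2\lesssim F$. Then
$$N^\beta|A_j|\lesssim\sum_{r+r'=j-1}\int g\,U_r\,U'_{r'}\,dx.\tag{9}$$
Here the waves are formed with $|\hat q|$ and $1/w$, and primes refer to $p'$. The integrals are read on the Fourier side, where everything is nonnegative.

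Suppose $r'=0$. Cauchy–Schwarz gives
$$\Big|\int g\,(P_MU_r)\,e_{p'}\Big|^2\lesssim\|P_MU_r\|_X^2\;K^{-1}\int_{\eta-\zeta\in D_M}\hat g(\zeta)^2\,W(p',\zeta)\,d\zeta .$$
The case $r=0$ is symmetric.

Suppose $r,r'\ge1$, and decompose both waves. For $M'\le M$,
$$\Big|\int g\,(P_MU_r)(P'_{M'}U'_{r'})\Big|^2\lesssim\|P_MU_r\|_X^2\,[P'_{M'}U'_{r'}]^2\int_{\substack{\lambda(\eta-\zeta)\le4M\\ |\zeta|\ge N/j}}F(\zeta)\,d\zeta .$$
The case $M\le M'$ is symmetric.

Now insert Lemma 5 and use $M^{-2\beta}\le M^{2\sigma-d}$. Integrate in $\mu$ with $\zeta$ frozen, and then use $\int F\lesssim1$. ∎

In what follows, the frozen frequency $\zeta$ satisfies $\lambda(\zeta)\gtrsim N$.

## 5. Averaging lemmas

For real $a,c$ and an interval $J$ of length $O(K)$, direct integration gives
$$\int_J\big(1+|at+c|/K\big)^{-1}dt\lessapprox K/\lambda(a).\tag{10}$$

**Lemma 7.** Let $1\le R\le K$, and let $\mathcal B$ be a ball of radius $O(R)$. Then
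$$\int_{S_k\cap\mathcal B}W(p,\xi)\,dS(p)\lessapprox R^d\min\Big\{1,\frac K{R\min(R,\lambda(\xi))}\Big\}^\nu,\tag{11}$$
$$\int_{S_k\cap\mathcal B}z\,dS\lessapprox R^{d-1}.\tag{12}$$

*Proof.* In (11) the bound $R^d$ is trivial. Let $h=k\cos\vartheta$ be the component of $p$ along $\xi$. Then $W$ depends only on $h$, and $\int W\,dh\lessapprox K/\lambda(\xi)$ by (10). The distribution of $h$ under surface measure on $S_k\cap\mathcal B$ has density
$$\lesssim\min(R,K\sin\vartheta)^{d-1}/\sin\vartheta .$$

Suppose $|\xi|\le K$. For $|h|\le3k/4$ the density is $O(R^{d-1})$. For $|h|\ge3k/4$ we have $W\lesssim1/\lambda(\xi)$. So the integral is $\lessapprox R^{d-1}K/\lambda(\xi)$.

Suppose $|\xi|\ge K$. If $d\ge2$, the density is $O(KR^{d-2})$, so the integral is $\lessapprox KR^{d-2}$. If $d=1$, the density is $\lesssim K^{1/2}(k-|h|)^{-1/2}$, and the integral is $\lessapprox K^{1/2}$. This proves (11).

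For (12), choose $\ell=\mathbb Rp$ in the definition of $z(p)$. It suffices to show that, for each $\xi\neq0$,
$$\int_{S_k\cap\mathcal B}\lambda_{\mathbb Rp}(\xi)\,W(p,\xi)\,dS(p)\lessapprox KR^{d-1}.$$
If $|\xi|\ge8K$, the integrand is $O(1)$ and this is clear.

Otherwise let $\varphi(p)=|\xi|^2+2p\cdot\xi$, which is $O(K^2)$. Its gradient along $S_k$ has length $2\operatorname{dist}(\xi,\mathbb Rp)$. So the integrand is at most $1+|\nabla_{S_k}\varphi|\,(1+|\varphi|/K)^{-1}$. The level sets of $\varphi$ are $(d-1)$-spheres, and they meet $\mathcal B$ in measure $O(R^{d-1})$. The coarea formula finishes the proof. ∎

## 6. Fixed angle data

Take $\theta$ to be the last coordinate vector, and write $\xi=(\xi_\perp,\xi_n)$.

**Lemma 8.** For every $\xi$,
$$\int_K^{2K}W(k\theta,\xi)\,dk\lessapprox K\rho(\lambda(\xi)),\tag{13}$$
$$\int_\Omega W(p,\xi)\,W(p',\zeta)\,d\mu\lessapprox M^d\min\Big\{1,\frac{K^3}{\lambda(\xi)^2M^2}\Big\}^\nu.\tag{14}$$

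*Proof.* For dyadic $1\le s<K$, consider the interval
$$J_s=\{k\in[K,2K]:\ \big||\xi|^2+2k\xi_n\big|\le sK\},$$
and let $J_K=[K,2K]$. Then $W(k\theta,\xi)\lesssim\sum_ss^{-1}1_{J_s}(k)$.

We claim that $|J_s|\lesssim sK^2/\lambda(\xi)^2$. This is trivial if $\lambda(\xi)^2\le4sK$. Otherwise $|\xi|^2\ge2sK$. If $J_s$ is then nonempty, we have $|\xi_n|\ge|\xi|^2/8K$, and the claim follows from $|J_s|\le sK/|\xi_n|$. This proves (13).

Since $\nu\le1$, (14) will follow once we show that, for every interval $J\subset[K,2K]$,
$$V(J):=\int_\Omega1_J(k)\,W(p',\zeta)\,d\mu\lessapprox M^d\min\{1,K|J|/M^2\}^\nu.\tag{15}$$

Let $d\ge2$ and $R=\min(M,N)$. For fixed $k$, the vector $p'$ lies in a ball of radius $O(R)$. So (11) gives
$$V(J)\lessapprox\kappa\,|J|\,KR^{d-2}.$$
Let $d=1$. Each line perpendicular to $\zeta$ meets $\{|p'|\in J\}$ in length $O((K|J|)^{1/2})$. So (10) gives
$$V(J)\lessapprox\kappa\,(K/N)\,(K|J|)^{1/2}.$$
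In both cases $V(J)\lessapprox M^d(K|J|/M^2)^\nu$. Since $|J|\le K$, the same two bounds also give $V(J)\lessapprox N^d$.

It remains to prove $V(J)\lessapprox M^d$ when $M<N/16$. In this case $y=\eta-\zeta$ satisfies $|y|\le4M\le N/4$. Hence $p'_\perp=-\eta_\perp$ lies in a $d$-dimensional ball of radius $4M$.

If $|\zeta_n|\ge N^2/8K$, integrate first in $p'_n$ using (10). This gives $V(J)\lessapprox\kappa M^dK^2/N^2=M^d$.

If $|\zeta_n|<N^2/8K$, use $p'+\zeta=-(p+y)$ and $2k\eta_n=-|\eta|^2$ to write
$$|\zeta|^2+2p'\cdot\zeta=|y|^2-|\eta|^2-2k\zeta_n .$$
The right side has modulus at least $N^2/4$. So $W(p',\zeta)\lesssim K/N^2$ on $\Omega$. Since $\mu(\Omega)\lesssim\kappa M^dK$, we again get $V(J)\lesssim M^d$. ∎

**Proof of Theorem 1(1).** By Lemma 6, it suffices to show that every term of $\Phi(p,p')+\Phi(p',p)$ has $\mathcal M\lessapprox K^{3\sigma/2}$. The following four cases cover all the terms. Note that $3\sigma-2\le3\sigma/2$, because $\sigma<4/3$.

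*(i) The term $a_M(p)W(p',\zeta)$.* By (14) and $\nu\ge\sigma/2$,
$$\mathcal M\lessapprox M^{2\sigma}(K^3/M^4)^{\sigma/2}=K^{3\sigma/2}.$$

*(ii) The term $z(p)W(p',\zeta)$.* By (14) and $\nu\ge\tau$,
$$\mathcal M\lessapprox\sup_{1\le t\le K}\gamma(t)^2M^{2\sigma}\min\{1,K^3/(t^2M^2)\}^\tau .$$
This expression is nondecreasing in $M$, since $\tau\le\sigma$. Setting $M=K$ and using (1) with $\sigma\le2\tau$, we obtain
$$\mathcal M\lessapprox\sup_tK^{2\sigma-2}\,t^{2\sigma}\rho(t)^{2\tau}\le K^{3\sigma-2}.$$

*(iii) The terms $(a_M+z)(p')\,\big(W(p,\zeta)+z(p)\big)$.* Fix $k$, so that $p'$ lies in a ball $\mathcal B$ of radius $16M$. By (11), (12), (1) and $1/M\le\rho(M)$,
$$M^{2\sigma-d}\int_{S_k\cap\mathcal B}(a_M+z)\,dS\lessapprox M^{2\sigma}\rho(M)^\nu\le K^{2\sigma-\tau}.$$
By (13) and (1),
$$\kappa\int W(k\theta,\zeta)\,dk\lessapprox1,\qquad \int z(k\theta)\,dk\lessapprox\sup_t\gamma(t)^2K\rho(t)\le K^{\sigma-1}.$$
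So $\mathcal M\lessapprox K^\sigma$ if $\sigma\le1$, and $\mathcal M\lessapprox K^{3\sigma-2}$ if $\sigma>1$.

*(iv) The term $a_M(p)z(p')$.* By (13), $\int a_M(k\theta)\,dk\lessapprox K\rho(M)$. If $\sigma\le1$, then $z\lesssim1/K$ by (3), and
$$\mathcal M\lessapprox M^{2\sigma}\rho(M)\le K^\sigma.$$
If $\sigma>1$, then (12) and (1) give
$$\mathcal M\lessapprox KM^{2\sigma-1}\rho(M)\le K^{\sigma+1/2}\le K^{3\sigma/2}.$$

This proves (8) with $\varepsilon_*=\varepsilon_{\rm fix}$. ∎

## 7. Backscattering

**Proof of Theorem 1(2).** On $\Omega$, the vector $p=p'$ lies in a ball of radius $8M$. Let $y\ne0$. Choose orthonormal coordinates whose first axis is along $y$ and whose first two axes span a plane containing $\xi$. Then (10) gives
$$\int_\Omega W(p,y)\,d\mu\lessapprox\frac{M^dK}{\lambda(y)},\qquad \int_\Omega W(p,y)W(p,\xi)\,d\mu\lessapprox M^{d-1}\frac K{\lambda(y)}\,\frac K{\lambda_{\mathbb Ry}(\xi)}.\tag{16}$$
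For the second bound, integrate first in $p_2$ and then in $p_1$. Choosing $\ell=\mathbb Ry$ in the definition of $z$ cancels the last factor, so
$$\int_\Omega W(p,y)\,z(p)\,d\mu\lessapprox M^{d-1}K/\lambda(y).\tag{17}$$

*The terms $j\ge3$.* We have $\lambda(\zeta)\approx K$ and $z(p)\le K^{-1}\int F(y)\lambda(y)W(p,y)\,dy$. So (17) gives
$$\mathcal M\big(z\,W(\cdot,\zeta)+z^2\big)\lessapprox M^{2\sigma-1}.$$
If $\sigma>1$, then (17) also gives $\mathcal M(a_Mz)\lessapprox KM^{2\sigma-2}\le K^{2\sigma-1}$. If $\sigma\le1$, then (3) and the first bound in (16) give $\mathcal M(a_Mz)\lessapprox M^{2\sigma-1}$. Hence
$$I_j\lessapprox K^{-2+(2\sigma-1)_+}=K^{-2\varepsilon_F}\le K^{-2\varepsilon_B}\qquad(j\ge3).$$

*The term $j=2$.* By (9),
$$N^\beta|A_2|\lesssim\int\frac{|\hat q(\xi)|\,\hat g(\zeta)}{K+|\xi\cdot\zeta|}\,d\xi,\qquad \zeta=\eta-\xi .$$
Split $\hat q$ and $\hat g$ into finitely many narrow cones. We can arrange that, for each pair of cones, the angle between $\xi$ and $\zeta$ satisfies either $|\sin|\ge\frac12$ throughout or $|\cos|\ge\frac12$ throughout.

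For a pair of the first kind, apply the proof of Lemma 6 to the restricted functions. For $\xi\in D_M$ we now have $\lambda_{\mathbb R\zeta}(\xi)\approx M$. So (16) and (1) give
$$\mathcal M\lessapprox M^{2\sigma}\rho(M)\le K^{2\sigma-\tau}=K^{2-2\varepsilon_B}.$$

For a pair of the second kind, note that $|\zeta|\ge N/2=K$ and $|\zeta|\ge|\xi|-4K$. Hence $K+|\xi\cdot\zeta|\gtrsim\langle\xi\rangle(K+|\xi|)$. By Cauchy–Schwarz, the square of the integral is at most a constant times
$$(F*F)(\eta)\int\frac{d\xi}{\langle\xi\rangle^{2\beta+2}(K+|\xi|)^2}\lessapprox K^{-2\varepsilon_F}(F*F)(\eta).$$
Integrating in $\eta$ completes the proof of (8). ∎

## 8. Full data

**Proof of Theorem 1(3).** Since $\mu$ is symmetric, we need only one term from each symmetric pair in Lemma 6 and in (9).

*The terms $j\ge3$.* We must show that $\mathcal M(\Phi)\lessapprox K^{(2\sigma-1)_+}$.

For $z(p)W(p',\zeta)$, integrate in $p$ over a cap using (12). Then integrate over $|p'|\le2K$ using (10). This gives
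$$\mathcal M\lessapprox M^{2\sigma-1}\kappa K/N\lesssim M^{2\sigma-1}.$$

For $(a_M+z)(p)z(p')$, Lemma 7 with $R=K$ gives $\int_{S_k}(a_M+z)\,dS\lessapprox K^dM^{-\nu}$. We integrate first in $p'$ over a cap. If $\sigma>1$, then $\nu=1$, and (12) gives
$$\mathcal M\lessapprox KM^{2\sigma-2}\le K^{2\sigma-1}.$$
If $\sigma\le1$, then $\sigma\le\nu\le1$, and (3) gives
$$\mathcal M\lessapprox K^{\sigma-1}M^{2\sigma-\nu}\le M^{2\sigma-1}.$$

*The term $j=2$.* By (9), we must estimate
$$K^{-1}\int|\hat q(\xi)|\,\hat g(\eta-\xi)\,W(p,\xi)\,d\xi .$$
On $|\xi|>8K$ we have $W\lesssim K/|\xi|^2$. By Cauchy–Schwarz, the square of this part is $\lesssim K^{2\sigma-3}(F*F)(\eta)$, which is acceptable.

By Cauchy–Schwarz and (2), the square of the part over $E=D_M\cap\{|\xi|\le8K\}$ is
$$\lessapprox K^{-2}M^{2\sigma}\int_EF(\xi)\,\hat g(\eta-\xi)^2\,W(p,\xi)\,d\xi .$$
Since $d\mu=d\eta\,d\theta$, it suffices to prove that
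$$\int W(p,\xi)\,d\theta\lessapprox1/M\tag{18}$$
for fixed $\eta$ and fixed $\xi\in E$ such that $\zeta=\eta-\xi$ has $|\zeta|\ge N/2$. The integral is over the directions for which $K\le k<2K$. We may assume $M\ge2$, so that $|\xi|\approx M$.

Write $p=-\eta/2+v$, with $v\perp\eta$ and $|v|\le2K$. Then
$$d\theta=\tfrac12|\eta|k^{-n}dv,\qquad |\xi|^2+2p\cdot\xi=2v\cdot\tilde\xi-\xi\cdot\zeta,$$
where $\tilde\xi$ is the component of $\xi$ perpendicular to $\eta$. Let $c>0$ be a small constant.

If $|\tilde\xi|\ge cMN/K$, then (10) gives $\int W\,dv\lessapprox K^n/(MN)$.

Otherwise $|\xi\wedge\zeta|=|\eta||\tilde\xi|\le4cMN$, while $|\xi||\zeta|\gtrsim MN$. Hence $|\xi\cdot\zeta|\gtrsim MN$, whereas $|2v\cdot\tilde\xi|\le4cMN$. So $W\lesssim K/(MN)$, and again $\int W\,dv\lesssim K^n/(MN)$.

This proves (18), and with it Theorem 1. ∎

## 9. Sharpness

**Proof of Theorem 2.** Suppose that $q_*-q\in H^\alpha_{loc}$ for every real $q\in H^\beta$ supported in the closed unit ball. We show that $\alpha\le\beta+\varepsilon_*$.

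*Step 1: a bilinear estimate.* Let $Q_j(q)$ be the contribution of $A_j$ to $q_*$. By (7), for large $J$ and all $0<t\le1$,
$$(tq)_*-tq-\sum_{j=2}^Jt^jQ_j(q)\in H^\alpha .$$
Taking $J-1$ distinct values of $t$ and inverting a Vandermonde matrix gives $Q_2(q)\in H^\alpha_{loc}$.

By Lemma 3, the bilinear form associated with $A_2$ is bounded pointwise by $C\|f\|_2\|g\|_2$. So the low-frequency cutoff in $Q_2$ can be fixed independently of $q$, and the symmetric bilinear map $Q$ with $Q(q,q)=Q_2(q)$ is continuous into $\mathcal S'$.

By polarization and complex bilinearity, $Q(f,g)\in H^\alpha_{loc}$ for all complex $f,g\in H^\beta$ supported in the closed unit ball. The closed graph theorem and the uniform boundedness principle now give
$$\Big|\int\widehat{Q(f_1,f_2)}\ \overline{\hat f_3}\,d\eta\Big|\lesssim\|f_1\|_{H^\beta}\|f_2\|_{H^\beta}\|f_3\|_{H^{-\alpha}}\tag{19}$$
for all $f_1,f_2,f_3\in C_c^\infty(B(0,1))$.

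*Step 2: positivity.* Fix $\chi\in C_c^\infty(B(0,1))$ with $\hat\chi\ge0$ and $\hat\chi(0)>0$. Given bounded sets $E_1,E_2,E_3$, let $E_i^+$ be their unit neighbourhoods, and put $f_i=\chi\,\mathcal F^{-1}1_{E_i^+}$. Then $\hat f_i\ge0$ everywhere, $\hat f_i\gtrsim1$ on $E_i$, and
$$\|f_i\|_{H^s}^2\lesssim\int_{E_i^+}\langle\xi\rangle^{2s}d\xi\qquad(s\in\mathbb R).$$

The imaginary part of $(k^2-|x|^2+i0)^{-1}$ is $-\pi/(2k)$ times surface measure on $S_k$. Hence all contributions to the imaginary part of the integral in (19) have the same sign, and we may discard any of them.

Take $E_2=E_3-E_1$. Suppose that for every $\eta\in E_3$ we have $k\approx K$, and that the Ewald sphere $\Sigma=\{\xi:|p+\xi|=k\}$ meets $E_1$ in area $\gtrsim M^d$. For full data we keep only the directions with $|\theta\cdot\eta|\ge|\eta|/2$, and require this for those directions. Then (19) gives
$$K^{-1}M^d|E_3|\lesssim\|f_1\|_{H^\beta}\|f_2\|_{H^\beta}\|f_3\|_{H^{-\alpha}}.\tag{20}$$
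In this section $M$ and $L$ need not be dyadic.

*Step 3: thin caps.* Use the coordinates of §6. Let $1\le M\le K^{3/4}$ and $L=\max(1,M^2/K)$. With $C$ a large constant, put
$$E_1=\Big\{|\xi_\perp|\le M,\ \ \big|\xi_n+K-\sqrt{K^2-|\xi_\perp|^2}\big|\le C\Big\},$$
$$E_3=\big\{|\eta_\perp|\le M,\ \ |\eta_n+2K|\le L\big\}.$$
Then $|E_1^+|\approx M^d$ and $|E_2^+|\approx|E_3^+|\approx|E_3|\approx M^dL$. Frequencies have size $O(M)$ in $E_1^+$, and size comparable to $K$ in $E_2^+$ and $E_3^+$. Whenever the area condition of Step 2 holds, (20) therefore becomes
$$K^{\alpha-\beta}\lesssim K\,M^{\beta-d/2}.\tag{21}$$

We check the area condition in three cases, and let $K\to\infty$.

* **All three problems, $M=1$.** The sphere $\Sigma$ passes through $0$, and $E_1$ contains the unit ball. So $\alpha-\beta\le1$. This settles the case $\sigma=0$. From now on assume $\sigma=d/2-\beta>0$.

* **Backscattering, $M=K^{1/2}$.** Here $p=-\eta/2$, so $|p_\perp|\le M$ and $p_n\approx K$. Over $|\xi_\perp|\le M$, the sphere $\Sigma$ contains the graph
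$$\xi_n=\sqrt{p_n^2+|p_\perp|^2-|p_\perp+\xi_\perp|^2}-p_n=O(1).$$
This graph lies in $E_1$. So (21) gives $\alpha-\beta\le1-\sigma/2$.

* **Fixed angle, $M=K^{3/4}$.** Here $L=K^{1/2}$, and $k=|\eta|^2/(2|\eta_n|)=K+O(L)$ on $E_3$. Over $|\xi_\perp|\le M$, the sphere $\Sigma$ contains the graph
$$\xi_n=\sqrt{k^2-|\xi_\perp|^2}-k.$$
The derivative of the right side in $k$ is $O(M^2/K^2)$. So this graph differs from the one for $k=K$ by $O(LM^2/K^2)=O(1)$, and it lies in $E_1$. Thus (21) gives $\alpha-\beta\le1-3\sigma/4$.

*Step 4: large balls.* Take $E_3=\{K\le|\eta|\le2K\}$ and $E_1=B(0,4K)$. For backscattering, and for the directions kept in the full data problem, we have $K/2\le k\le2K$. Hence $\Sigma\subset E_1$, and (20) holds with $M=K$. It reads
$$K^{2n-2}\lesssim K^{2\beta-\alpha+3n/2}.$$
Therefore $\alpha-\beta\le\beta-\frac{n-4}2=\frac32-\sigma$.

Steps 3 and 4 give $\alpha\le\beta+\varepsilon_*$ in each of the three problems. ∎
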